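\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\mathrm{conv}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Embedded Flexible Polyhedra in Minkowski Space of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Alexandrov constructed self-intersecting flexible polyhedra in Minkowski $3$-space and asked whether embedded ones exist. We show that they do, in every dimension $d\geq 3$. More generally, every flat space of indefinite signature and dimension $d\geq3$ contains an embedded flexible polyhedral sphere with $2d+1$ vertices and no lightlike facet. The construction carries over to the curved spaces of the same signature, including de Sitter and anti-de Sitter space.

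In Minkowski $3$-space we prove that the least possible number of vertices is seven, one fewer than in Euclidean $3$-space. We also give examples with eight vertices in which all facets are spacelike, or all are timelike. No computer calculation is needed.
\end{abstract}

\section{Introduction}

Closed polyhedra rarely flex, and those which do tend to pass through themselves. Bricard's flexible octahedra of 1897 all have self-intersections \cite{bricard}, and eighty years passed before Connelly found an embedded flexible sphere in Euclidean space $\E^3$ \cite{connelly}. Steffen brought the number of vertices down to nine (see \cite{AV}). Gallet, Grasegger, Legersk\'y and Schicho recently reached eight \cite{GGLS} (see also \cite{atlason}), which is the minimum by work of Maksimov \cite{maksimov}.

Flexible cross-polytopes exist in $\E^4$ \cite{stachel} and, as Gaifullin proved, in Euclidean, spherical and hyperbolic spaces of all dimensions \cite{gaifullin}. Gaifullin also found embedded examples in spheres of all dimensions \cite{gaifullin2}. These start from a triangulation of an entire equator, so they have no direct counterpart in a flat space.

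For Minkowski space $\M^3$ the theory was begun by Alexandrov \cite{alex}. He constructed flexible polyhedra from a half-turn symmetry, and proved that volume and total mean curvature stay constant during a flex. His examples have self-intersections, and he left open whether an embedded flexible polyhedron exists in $\M^3$ \cite[Remark~1]{alex}. The Euclidean examples do not answer this by themselves. Infinitesimal flexes can be moved between metrics of different signatures \cite{SalW,SchW}, but there is no general rule of this kind for finite flexes. We know of no earlier embedded example, free of lightlike facets, in any flat space of indefinite signature.

In this paper we answer Alexandrov's question, together with its analog in every higher dimension and every indefinite signature. In \S\ref{sec:cross} we write down a family of flexible cross-polytopes. It is a real form, available only for indefinite metrics, of the cross-polytopes `of the simplest type' of \cite{gaifullin,gaifullin2}, which generalize Bricard's third type. The self-intersections are governed by one skew-symmetric matrix, which does not change during the flex. In \S\ref{sec:embed} we choose the parameters so that every self-intersection involves the interior of a single facet. We then replace that facet by a tent, as was done in $\E^3$ in \cite{GGLS,atlason}. In \S\ref{sec:curved} we pass to curved spaces by coning. In \S\ref{sec:three} we return to $\M^3$, where we give exact coordinates and a matching lower bound.

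\subsection{Overview of the results}

The table lists the embedded flexible spheres which we construct. None of them has a lightlike facet.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Space and type of facets & Vertices & Reference\\
\hline\hline
$\R^{p,q}$, with $p,q\geq1$ and $d=p+q\geq3$ & $2d+1$ & Theorem \ref{thm:main}\\
\hline
Curved spaces of the same signatures & $2d+1$ & Theorem \ref{thm:curved}\\
\hline
$\M^3$ & $7$ (the minimum) & Theorem \ref{thm:min}\\
\hline
$\M^3$, all facets spacelike or all timelike & $8$ & Theorem \ref{thm:eight}\\
\hline
\end{tabular}
\end{center}

\section{Background}

\subsection{Polyhedra and their flexes}

We write $\R^{p,q}$ for $\R^d$, $d=p+q$, with a symmetric bilinear form $\ip{\cdot}{\cdot}$ which has $p$ positive and $q$ negative squares. We put $\|x\|^2=\ip xx$, a number of either sign. Minkowski space is $\M^d=\R^{d-1,1}$. A non-constant affine function $f$ has a gradient $\nabla f$ with respect to the form, and the form is non-degenerate on the hyperplane $f=0$ exactly when $\|\nabla f\|^2\neq0$. In $\M^d$ this hyperplane is \emph{spacelike}, \emph{lightlike} or \emph{timelike} according as $\|\nabla f\|^2$ is negative, zero or positive.

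A \emph{polyhedron} in $\R^{p,q}$ is a map from a triangulated $(d-1)$-sphere which is affine and injective on each face. We use the same names for vertices and faces as for their images. The polyhedron is \emph{embedded} if the map is injective. It is \emph{non-degenerate} if each facet spans a non-degenerate hyperplane. Both properties survive small changes of the vertices.

A \emph{flex} is an analytic family of polyhedra in which $\|u-v\|^2$ is constant for every edge $\{u,v\}$, but is non-constant for some pair of vertices. A polyhedron which belongs to a flex is \emph{flexible}. These are the definitions of \cite{alex}.

\begin{remark}
\emph{Non-degeneracy rules out a spurious kind of example. If we subdivide a lightlike facet of a tetrahedron in $\M^3$, the new vertex can slide along the null direction of that facet. No edge length changes, but the surface does not move as a set.}
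\end{remark}

\subsection{Two tests for embeddedness}

An \emph{affine dependence} of the vertices is a relation $\sum\lambda_v v=0$ with $\sum\lambda_v=0$ and $\lambda\neq0$. Its two \emph{sides} are $\{v:\lambda_v>0\}$ and $\{v:\lambda_v<0\}$. If two points of a simplicial complex have the same image, then the difference of their barycentric coordinates is an affine dependence whose sides are faces. This gives the first test, which is standard.

\begin{lemma}\label{lem:dependence}
A simplicial complex mapped to $\R^d$, affinely on each face, is embedded if no affine dependence of its vertices has faces for both of its sides.
\end{lemma}

The second test concerns closing up a ball by a cone, which we call a \emph{tent}.

\begin{lemma}[Tents]\label{lem:tent}
Let $F$ be a $(d-1)$-simplex in the hyperplane $f=0$ of $\R^d$, and let $D$ be an embedded triangulated $(d-1)$-ball with boundary $\partial F$. Suppose that
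\begin{enumerate}
\item[(i)] $f>0$ at one interior vertex $b$ of $D$, and $f<0$ at all other interior vertices;
\item[(ii)] each edge from $b$ to another interior vertex crosses $f=0$ at a point of $F$.
\end{enumerate}
If $b$ lies in the interior of the simplex $\conv(F\cup\{c\})$, then $D$ and the cone from $c$ over $\partial F$ form an embedded sphere.
\end{lemma}

\begin{proof}
A face of $D$ which does not contain $b$ lies in $f\leq0$. For a face which contains $b$, the part in $f\geq0$ is the convex hull of $b$, of some vertices of $F$, and of some of the crossing points in (ii). So every point of $D$ with $f>0$ lies in $\conv(F\cup\{b\})\setminus F$, and hence in the interior of $\conv(F\cup\{c\})$. The tent lies on the boundary of this simplex, and it meets $f\leq0$ only in $\partial F$.
\end{proof}

The admissible points $c$ form an open set. It is not empty, since it contains the reflection of the centroid of $F$ through the point $b$.

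\section{Flexible cross-polytopes in an indefinite metric}\label{sec:cross}

From now on $p,q\geq1$, $d=p+q\geq3$ and $m=d-1$. We fix a vector $e$ with $\|e\|^2=-1$ and put $H=e^{\perp}$, a hyperplane of signature $(p,q-1)$. The height above $H$ is $z(x)=-\ip ex$, so that $z(e)=1$ and $\nabla z=-e$.

The boundary of the cross-polytope has vertices $a_0,\dots,a_m,b_0,\dots,b_m$. Its faces are the sets which contain no pair $\{a_i,b_i\}$. We will hold the facet $F=\{a_0,\dots,a_m\}$ fixed in $H$, and move each $b_i$ along a hyperbola around the side of $F$ opposite to $a_i$.

\subsection{The motion}

Let $n_0,\dots,n_m$ be vectors which span $H$, with $\|n_i\|^2=1$ and $\sum l_in_i=0$ for some numbers $l_i>0$. Choose affine functions $y_i$ on $\R^{p,q}$ with $\nabla y_i=n_i$, such that the constant $L=\sum l_iy_i$ is positive. Then
$$F=\{x\in H: y_i(x)\geq0\textrm{ for all }i\}$$
is a simplex. We label its vertices so that $y_i(a_i)>0$ and $y_j(a_i)=0$ for $j\neq i$.

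Next choose \emph{phases} $\chi_i=t+\delta_i$, where $t$ is the time and the constants $\delta_i$ are distinct. We only consider times at which every $\chi_i$ lies in $(0,\pi)$, and we assume that such times exist. With $g_{ij}=\ip{n_i}{n_j}$, define skew-symmetric matrices $P$ and $K$ by
\begin{equation}\label{eq:PK}
P_{ij}=\frac{1-g_{ij}\cos(\chi_i-\chi_j)}{\sin(\chi_i-\chi_j)},\qquad
K_{ij}=\frac{\cos(\chi_i-\chi_j)-g_{ij}}{\sin(\chi_i-\chi_j)}\qquad(i\neq j).
\end{equation}
Neither matrix depends on $t$. For all $i$ and $j$ we have
\begin{align}
P_{ij}\cot\chi_j+P_{ji}\cot\chi_i+g_{ij}\cot\chi_i\cot\chi_j-\csc\chi_i\csc\chi_j&=-g_{ij},\label{eq:id1}\\
P_{ij}\sin\chi_i+g_{ij}\cos\chi_i&=\cos\chi_j+K_{ij}\sin\chi_j.\label{eq:id2}
\end{align}
For $i=j$ these are clear. For $i\neq j$, identity (\ref{eq:id1}) becomes the definition of $P_{ij}$ when multiplied by $\sin\chi_i\sin\chi_j$. Both sides of (\ref{eq:id2}) become $\sin\chi_i-g_{ij}\sin\chi_j$ when multiplied by $\sin(\chi_i-\chi_j)$.

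Assume that no sum $\sum_jl_jP_{ij}$ is zero, and put
$$\rho_i=\frac{L}{\sum_jl_jP_{ij}}.$$
Since $\sum_jl_j\rho_iP_{ij}=L$, there is a unique point $h_i\in H$ with $y_j(h_i)=\rho_iP_{ij}$ for all $j$. In particular $y_i(h_i)=0$. The moving vertices are
\begin{equation}\label{eq:b}
b_i=h_i+\rho_i\,(\cot\chi_i\;n_i+\csc\chi_i\;e).
\end{equation}

\begin{prop}\label{prop:flex}
The motion (\ref{eq:b}) preserves the lengths of all edges of the cross-polytope, and it changes $\|b_i-a_i\|^2$ for every $i$.
\end{prop}

\begin{proof}
We have $\|b_i-h_i\|^2=-\rho_i^2$, and $\ip{n_i}{h_i-x}=-y_i(x)$ for $x\in H$. Therefore
\begin{equation}\label{eq:ab}
\|b_i-a_j\|^2=\|h_i-a_j\|^2-\rho_i^2-2\rho_i\,y_i(a_j)\cot\chi_i,
\end{equation}
which is constant exactly when $j\neq i$. Using $y_i(h_j)=\rho_jP_{ji}$, we also find that $\|b_i-b_j\|^2$ equals $\|h_i-h_j\|^2-\rho_i^2-\rho_j^2$ minus $2\rho_i\rho_j$ times the left side of (\ref{eq:id1}). So it is constant.
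\end{proof}

\subsection{Coordinates adapted to the motion}

At a given time, consider the affine functions
$$Y_j=\frac{y_j-z\cos\chi_j}{\sin\chi_j},\qquad j=0,\dots,m.$$
Together with $z$ they form a basis of the affine functions on $\R^{p,q}$. By (\ref{eq:b}), the ratio $y_j(b_i)/z(b_i)$ is the left side of (\ref{eq:id2}). So the vertices have the following coordinates:
\begin{equation}\label{eq:coords}
\begin{aligned}
&z(a_i)=0,\qquad Y_i(a_i)>0,\qquad Y_j(a_i)=0\quad(j\neq i),\\
&z(b_i)=\rho_i\csc\chi_i,\qquad Y_j(b_i)=K_{ij}\,z(b_i).
\end{aligned}
\end{equation}

The metric is also simple in this basis. Put $u_i=\cot\chi_i$. From $\nabla Y_j=(n_j+\cos\chi_j\,e)/\sin\chi_j$ and (\ref{eq:PK}) we get
$$\ip{\nabla Y_i}{\nabla Y_j}=1+K_{ij}(u_i-u_j),\qquad \ip{\nabla Y_j}{\nabla z}=u_j.$$
Hence, for $f=\sum\xi_jY_j+\zeta z$,
\begin{equation}\label{eq:norm}
\|\nabla f\|^2=\Big(\sum_i\xi_i\Big)^2-\zeta^2+2\sum_iu_i\,\xi_i\big((K\xi)_i+\zeta\big).
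\end{equation}

\section{Removing the self-intersections}\label{sec:embed}

We first give sign conditions under which all self-intersections lie in the facet $F$ (\S\ref{sec:signs}). We then meet these conditions in every dimension and signature (\S\ref{sec:param}).

\subsection{Sign conditions}\label{sec:signs}

\begin{defin}\label{def:adm}
\emph{The data of \S\ref{sec:cross} are \emph{well signed} if the following hold.
\begin{enumerate}
\item[(a)] $\rho_0>0$, and $\rho_j<0$ for $j\geq1$.
\item[(b)] $K_{0j}+K_{ji}>0$ for all $i,j\geq1$, including $i=j$.
\item[(c)] If $x=(x_0,\dots,x_m)$ satisfies
\begin{equation}\label{eq:sign}
\sum_{i=0}^mx_i=0\qquad\textrm{and}\qquad x_j\,(Kx)_j\geq0\quad\textrm{for } j=1,\dots,m,
\end{equation}
then $x_1,\dots,x_m$ are all non-negative or all non-positive.
\end{enumerate}}
\end{defin}

When $\sum x_i=0$ we can eliminate $x_0$, and we get
\begin{equation}\label{eq:Kx}
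(Kx)_0=\sum_{i\geq1}K_{0i}x_i,\qquad (Kx)_j=\sum_{i\geq1}(K_{0j}+K_{ji})x_i\quad(j\geq1).
\end{equation}
All coefficients here are positive by (b). So well signed data have the following property:
\begin{quote}
$(*)$\quad If $x\neq0$ satisfies (\ref{eq:sign}), then the entries of $Kx$ are all positive or all negative.
\end{quote}

\begin{theorem}\label{thm:criterion}
Suppose the data are well signed, and let $D$ be the boundary of the cross-polytope with the facet $F$ removed. At any time $t$,
\begin{enumerate}
\item[(i)] $D$ is embedded;
\item[(ii)] every facet of $D$ is non-degenerate;
\item[(iii)] there is a tent over $\partial F$ which completes $D$ to an embedded, non-degenerate, flexible polyhedron with $2d+1$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider coefficients $\alpha_i$ for the $a_i$ and $\beta_i$ for the $b_i$, and put $x_i=\beta_iz(b_i)$. We test them against the basis $z,Y_0,\dots,Y_m$, using (\ref{eq:coords}). They form an affine dependence if and only if
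\begin{equation}\label{eq:dep}
x\neq0,\qquad\sum x_i=0,\qquad\alpha_jY_j(a_j)=(Kx)_j\quad\textrm{for all }j.
\end{equation}
By (a), $z(b_0)>0$ and $z(b_j)<0$ for $j\geq1$.

(i) Suppose both sides of a dependence are faces of $D$. No face contains both $a_j$ and $b_j$, so $\alpha_j\beta_j\leq0$. For $j\geq1$ this says $x_j(Kx)_j\geq0$. By $(*)$, all the $a_j$ belong to the same side. But no face of $D$ contains all the $a_j$. So $D$ is embedded, by Lemma \ref{lem:dependence}.

(ii) Let $f=\sum\xi_jY_j+\zeta z$ be a non-zero affine function which vanishes on a facet. For each $i$ it vanishes at $a_i$ or at $b_i$, so $\xi_i((K\xi)_i+\zeta)=0$. Summing over $i$ gives $\zeta\sum\xi_i=0$, because $K$ is skew-symmetric. Also, (\ref{eq:norm}) reduces to $\|\nabla f\|^2=(\sum\xi_i)^2-\zeta^2$. If this were zero, then $\zeta=\sum\xi_i=0$. The vector $\xi\neq0$ would then satisfy $\xi_i(K\xi)_i=0$ for all $i$, contrary to $(*)$.

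(iii) Fix $j\geq1$, and take $x_j=1$, $x_0=-1$ and all other $x_i=0$. By (\ref{eq:Kx}) and (\ref{eq:dep}), this gives a dependence with sides $\{a_0,\dots,a_m\}$ and $\{b_0,b_j\}$. So the edge $b_0b_j$ crosses $F$, and Lemma \ref{lem:tent} applies with $f=z$ and $b=b_0$.

The facets of a tent with apex $c$ lie in the hyperplanes $y_j=\lambda_jz$, where $\lambda_j=y_j(c)/z(c)$. They are non-degenerate unless $\lambda_j=\pm1$, which we avoid by a small change of $c$. Now keep $c$ and the $a_i$ fixed. By Proposition \ref{prop:flex}, varying $t$ slightly gives a flex.
\end{proof}

\subsection{Choosing the parameters}\label{sec:param}

We will take $F$ very flat, so that $n_1,\dots,n_m$ are all close to $-n_0$, and we will take $\chi_1,\dots,\chi_m$ close to each other. The first-order shape of $F$ comes from the following lemma. For $x\in\R^m$ we write $\mu(x)=\sum_{j=1}^mjx_j$.

\begin{lemma}\label{lem:shape}
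Let $H'$ be a space of dimension $m-1$ with a non-degenerate form of any signature. There are affinely independent vectors $v_1,\dots,v_m\in H'$ with sum zero for which the skew-symmetric matrix
$$\Lambda_{ij}=\frac{\|v_i-v_j\|^2}{j-i}\qquad(i\neq j)$$
has the following property. If $x\in\R^m$ is non-zero, $\sum x_j=0$, and $(\Lambda x)_j=\tau$ for all $j$ with $x_j\neq0$, then $|\tau|<|\mu(x)|$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be any skew-symmetric matrix. For non-empty $S\subseteq\{1,\dots,m\}$, let $W_S$ be the vector space of pairs $(x,\tau)$ such that $x$ is supported in $S$, $\sum x_j=0$, and $(\Lambda x)_j=\tau$ for $j\in S$. The requirement that $\mu$ be injective on every $W_S$ says that certain matrices have full column rank. It therefore defines a Zariski open set of matrices $\Lambda$.

This set contains the matrix $\Lambda_{ij}=\mathrm{sign}(j-i)$. For this matrix, subtracting the equations for consecutive elements $j,j'$ of $S$ gives $x_j+x_{j'}=0$. If $x\neq0$, then $\sum x_j=0$ forces $S=\{j_1<\dots<j_{2r}\}$ to have even size, and
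$$\mu(x)=x_{j_2}\sum_{k=1}^r(j_{2k}-j_{2k-1})\neq0.$$
If $x=0$, then $\tau=0$.

The Gram matrix of $v_1-v_m,\dots,v_{m-1}-v_m$ can be any symmetric matrix with the signature of $H'$, and it corresponds to $\Lambda$ under a linear isomorphism. So the matrices $\Lambda$ which come from affinely independent vectors fill a non-empty open set in the ordinary topology. We may thus choose the $v_j$ so that $\mu$ is injective on every $W_S$.

There is then a constant $C$ with $|\tau|\leq C|\mu(x)|$ on every $W_S$. Multiplying the $v_j$ by $\theta$ multiplies $\Lambda$ and $\tau$ by $\theta^2$, so we can arrange $C<1$. Finally, a translation makes $\sum v_j=0$.
\end{proof}

For $\M^d$ the space $H'$ is Euclidean, and one can simply take $\|v_i-v_j\|^2=|i-j|/2$.

Since $p\geq1$, there is a vector $n\in H$ with $\|n\|^2=1$. Let $H'$ be its orthogonal complement in $H$, and take $v_1,\dots,v_m$ from Lemma \ref{lem:shape}. For small $\varepsilon>0$ and $j=1,\dots,m$ we set
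\begin{equation}\label{eq:data}
\begin{aligned}
n_0&=-n,& n_j&=\sqrt{1-\varepsilon^2\|v_j\|^2}\;n+\varepsilon v_j,\\
\chi_0&=t+\tfrac{\pi}{2},\qquad& \chi_j&=t-j\varepsilon,
\end{aligned}
\end{equation}
where $m\varepsilon<t<\pi/2$. We take $y_i(x)=\ip{n_i}{x}+1$.

The $n_i$ have $\|n_i\|^2=1$. They span $H$, since the $v_j$ span $H'$. The relation $\sum l_in_i=0$ holds with $l_1=\dots=l_m=1$ and $l_0=m+O(\varepsilon^2)$, and $L=\sum l_i>0$. For distinct $i,j\geq1$,
$$g_{0j}=-1+O(\varepsilon^2),\qquad g_{ij}=1-\tfrac12\varepsilon^2\|v_i-v_j\|^2+O(\varepsilon^4).$$
Substituting these in (\ref{eq:PK}), we obtain
\begin{equation}\label{eq:asym}
\begin{aligned}
P_{0j}&=1+O(\varepsilon),\qquad& K_{0j}&=1-j\varepsilon+O(\varepsilon^2),\\
P_{ij}&=O(\varepsilon),& K_{ij}&=\tfrac{\varepsilon}{2}\big(\Lambda_{ij}-(j-i)\big)+O(\varepsilon^3).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:adm}
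The data (\ref{eq:data}) are well signed for all sufficiently small $\varepsilon>0$.
\end{prop}

\begin{proof}
As $\varepsilon\to0$, the sum $\sum_jl_jP_{ij}$ tends to $m$ for $i=0$ and to $-m$ for $i\geq1$. This gives (a). The numbers $K_{0j}+K_{ji}$ tend to $1$, which gives (b).

Suppose (c) fails along a sequence $\varepsilon\to0$. For each $\varepsilon$ in the sequence, take a solution of (\ref{eq:sign}) in which $x_1,\dots,x_m$ include both signs. Scale it so that $(x_1,\dots,x_m)$ is a Euclidean unit vector and $s=x_1+\dots+x_m$ is non-negative. By (\ref{eq:Kx}),
\begin{equation}\label{eq:row}
(Kx)_j=K_{0j}\,s+\sum_{i\geq1}K_{ji}x_i\qquad(j\geq1).
\end{equation}
For some $j\geq1$ we have $x_j<0$, and hence $(Kx)_j\leq0$. So (\ref{eq:asym}) gives $s=O(\varepsilon)$. After passing to a subsequence, we may assume that
$$(x_1,\dots,x_m)\to\bar x\neq0,\qquad s/\varepsilon\to\sigma\geq0.$$
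In particular $\sum\bar x_j=0$. Put $\bar\mu=\mu(\bar x)$. From (\ref{eq:asym}) and (\ref{eq:row}),
\begin{equation}\label{eq:lim1}
\frac{(Kx)_j}{\varepsilon}\ \longrightarrow\ \sigma+\tfrac12\big((\Lambda\bar x)_j-\bar\mu\big).
\end{equation}
Because $K$ is skew-symmetric, (\ref{eq:row}) also gives
\begin{equation}\label{eq:lim2}
\frac1{\varepsilon^2}\sum_{j\geq1}x_j(Kx)_j=\frac{s}{\varepsilon}\cdot\frac1\varepsilon\sum_{j\geq1}K_{0j}x_j\ \longrightarrow\ \sigma(\sigma-\bar\mu).
\end{equation}

The terms $x_j(Kx)_j$ are non-negative, so by (\ref{eq:lim2}) each of them is $O(\varepsilon^2)$. Hence the limit in (\ref{eq:lim1}) is zero whenever $\bar x_j\neq0$. In other words, $(\Lambda\bar x)_j=\bar\mu-2\sigma$ on the support of $\bar x$. Lemma \ref{lem:shape} gives $|\bar\mu-2\sigma|<|\bar\mu|$, and squaring this gives $\sigma(\sigma-\bar\mu)<0$. But (\ref{eq:lim2}) exhibits $\sigma(\sigma-\bar\mu)$ as a limit of non-negative numbers. This contradiction proves (c).
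\end{proof}

Theorem \ref{thm:criterion} and Proposition \ref{prop:adm} combine to give the main result.

\begin{theorem}[Embedded flexible polyhedra]\label{thm:main}
Let $p,q\geq1$ and $d=p+q\geq3$. Then $\R^{p,q}$ contains an embedded, non-degenerate, flexible polyhedron with $2d+1$ vertices. In particular, this holds in $\M^d$ for every $d\geq3$.
\end{theorem}

\section{Coning to the curved spaces}\label{sec:curved}

For $\kappa\neq0$, give $\R^{p,q}\times\R$ the form $\|(x,w)\|^2=\|x\|^2+w^2/\kappa$. The quadric
$$\X_\kappa=\{v:\|v\|^2=1/\kappa\}$$
has signature $(p,q)$ and constant curvature $\kappa$. For $q=1$ it is de Sitter space if $\kappa>0$, and anti-de Sitter space if $\kappa<0$. Up to scale, $\X_\kappa$ depends only on the sign of $\kappa$.

We use the cone model for frameworks in these spaces \cite{SalW,SchW}. Projection along rays from the origin identifies the half $w>0$ of $\X_\kappa$ with the region $1+\kappa\|x\|^2>0$ of the hyperplane $w=1$, and it takes geodesic simplices to affine simplices. A vertex may be represented by any vector on its ray. If these vectors move with constant $\|v\|^2$, then the length of an edge is constant exactly when the product of its two vectors is constant. The hyperplane $\ip\xi x+\omega w=0$ is non-degenerate exactly when $\|\xi\|^2+\kappa\omega^2\neq0$.

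\begin{theorem}[Curved spaces]\label{thm:curved}
Let $p,q\geq1$, $d=p+q\geq3$ and $\kappa\neq0$. Then $\X_\kappa$ contains an embedded, non-degenerate, flexible polyhedron with $2d+1$ vertices.
\end{theorem}

\begin{proof}
By scaling, it suffices to treat small $|\kappa|$. Fix well signed data (\ref{eq:data}), a time $t$, and a tent apex $c$ as in Theorem \ref{thm:criterion}. Put
$$\hat a_i=(a_i,1),\qquad\hat c=(c,1),\qquad\hat e=(e,0),\qquad\hat n_i=\frac{(n_i,\kappa)}{\sqrt{1+\kappa}}.$$
Then $\|\hat n_i\|^2=1$ and $\ip{\hat n_i}{(x,w)}=(\ip{n_i}x+w)/\sqrt{1+\kappa}$. In particular, $\ip{\hat n_i}{\hat a_j}=0$ exactly when $i\neq j$, and the $\hat n_i$ form a basis of $H\times\R$. Their products are $\hat g_{ij}=(g_{ij}+\kappa)/(1+\kappa)$.

Define $\hat P$ by (\ref{eq:PK}), with $\hat g$ in place of $g$, and keep the constants $\rho_i$. Let $\hat h_i\in H\times\R$ be given by $\ip{\hat h_i}{\hat n_j}=\rho_i\hat P_{ij}$, and put
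$$\hat b_i=\hat h_i+\rho_i\,(\cot\chi_i\;\hat n_i+\csc\chi_i\;\hat e).$$
Identity (\ref{eq:id1}) holds for $\hat P$ and $\hat g$. So, for all $i$ and $j$,
$$\ip{\hat b_i}{\hat b_j}=\ip{\hat h_i}{\hat h_j}-\rho_i\rho_j\hat g_{ij},\qquad
\ip{\hat b_i}{\hat a_j}=\ip{\hat h_i}{\hat a_j}+\rho_i\ip{\hat n_i}{\hat a_j}\cot\chi_i.$$
Thus the numbers $\|v\|^2$ and the products along edges are constant in time, while $\ip{\hat b_i}{\hat a_i}$ is not.

As $\kappa\to0$ we have $\hat n_i\to(n_i,0)$ and $\hat h_i\to(h_i,1)$, and so $\hat b_i\to(b_i,1)$. The projection of the new polyhedron to $w=1$ therefore tends to the flat polyhedron. For small $|\kappa|$ it lies in the region $1+\kappa\|x\|^2>0$, it is embedded, and its facets are non-degenerate.
\end{proof}

\section{Minkowski 3-space}\label{sec:three}

In this section the coordinates are $(x,y,z)$, and the form is $x^2+y^2-z^2$ unless we say otherwise.

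\subsection{Seven vertices}

\begin{examp}\label{ex:seven}
\upshape
Take $e=(0,0,1)$ and the fixed vertices
$$a_0=(0,3,0),\quad a_1=(-4,0,0),\quad a_2=(4,0,0),\quad c=(-4,-9,8).$$
The sides of $F$ are given by
$$y_0=y,\qquad y_1=\tfrac15(12-3x-4y),\qquad y_2=\tfrac15(12+3x-4y),$$
with $8y_0+5y_1+5y_2=24$. Here $g_{01}=g_{02}=-\frac45$ and $g_{12}=\frac7{25}$. Let $\delta=\arctan\frac34$, and take the phases
$$\chi_0=t+\tfrac\pi2+\delta,\qquad\chi_1=t+\tfrac\pi2,\qquad\chi_2=t,\qquad0<t\leq\delta.$$
Then
$$(P_{01},P_{02},P_{12})=\left(\tfrac{41}{15},\tfrac{13}{20},1\right),\qquad(K_{01},K_{02},K_{12})=\left(\tfrac83,\tfrac14,-\tfrac7{25}\right),$$
and (\ref{eq:b}) reads
\begin{align*}
b_0&=\left(-\tfrac{500}{203},0,0\right)+\tfrac{288}{203}\left(0,\ \cot\chi_0,\ \csc\chi_0\right),\\
b_1&=\left(-\tfrac{300}{253},\tfrac{984}{253},0\right)-\tfrac{360}{253}\left(-\tfrac35\cot\chi_1,\ -\tfrac45\cot\chi_1,\ \csc\chi_1\right),\\
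b_2&=\left(-\tfrac{100}{51},\tfrac{26}{17},0\right)-\tfrac{40}{17}\left(\tfrac35\cot\chi_2,\ -\tfrac45\cot\chi_2,\ \csc\chi_2\right).
\end{align*}
Condition (a) of Definition \ref{def:adm} is visible. Formula (\ref{eq:Kx}) gives
$$(Kx)_1=\tfrac83x_1+\tfrac{179}{75}x_2,\qquad(Kx)_2=\tfrac{53}{100}x_1+\tfrac14x_2,$$
so (b) holds. A solution of (\ref{eq:sign}) with $x_1x_2<0$ would give $\frac83\cdot\frac14\geq\frac{179}{75}\cdot\frac{53}{100}$, which is false. So (c) holds.

The vertex $b_0$ is inside the tetrahedron $a_0a_1a_2c$ exactly when $y_j(b_0)/z(b_0)>y_j(c)/z(c)$ for $j=0,1,2$. These three inequalities are
$$\cos\chi_0>-\tfrac98,\qquad\tfrac{41}{15}\sin\chi_0-\tfrac45\cos\chi_0>\tfrac32,\qquad\tfrac{13}{20}\sin\chi_0-\tfrac45\cos\chi_0>\tfrac9{10}.$$
The first is clear. The other two left sides are concave for $0\leq t\leq\delta$. Their end values are $\frac83,\frac{23}{15}$ and $1,\frac{19}{20}$ respectively, so these inequalities hold too. None of the right sides is $\pm1$, so the tent is non-degenerate.

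The polyhedron is therefore embedded and non-degenerate for all $t\in(0,\delta]$. By (\ref{eq:ab}), $\|b_2-a_2\|^2\to\infty$ as $t\to0$. So a diagonal grows without bound while the surface stays embedded. \hfill$\square$
\end{examp}

\subsection{No example has fewer vertices}

We need Alexandrov's analog of the bellows theorem. The \emph{generalized volume} of an oriented polyhedron is the sum of the signed volumes of the cones over its facets from a common point. For an embedded polyhedron it is the enclosed volume, up to sign.

\begin{theorem}[{Alexandrov \cite[Theorem 2]{alex}}]\label{thm:bellows}
The generalized volume of a polyhedron in $\M^3$ is constant during any flex.
\end{theorem}

\begin{lemma}\label{lem:isom}
In $\M^3$ the following hold.
\begin{enumerate}
\item[(i)] Suppose a set of points moves analytically with constant mutual distances, and three of them span a non-degenerate plane. Then the motion is induced by an analytic family of isometries.
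\item[(ii)] At most two isometries fix three given non-collinear points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two sides of the triangle and their Lorentzian cross product form a moving basis with constant Gram matrix. So we may apply a family of isometries which holds the triangle fixed. Every other point then has a fixed orthogonal projection to the plane, and a fixed squared height above it. By continuity it does not move.

(ii) Place the origin at one of the points, and let $\nu$ be a normal to their plane. A linear isometry $A$ which fixes the plane pointwise has $Ax-x$ orthogonal to the plane. So $Ax=x+\lambda\ip x\nu\nu$ for some $\lambda$, and this is an isometry only if $\lambda(2+\lambda\|\nu\|^2)=0$.
\end{proof}

The octahedral case below follows Connelly's idea that a flexing suspension has volume zero \cite{suspensions}, in the field-theoretic language of \cite{GGLS}.

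\begin{theorem}[The minimum in $\M^3$]\label{thm:min}
The least number of vertices of an embedded, non-degenerate, flexible polyhedron in $\M^3$ is seven.
\end{theorem}

\begin{proof}
Example \ref{ex:seven} has seven vertices. A triangulated $2$-sphere with at most six vertices is either the octahedron or the boundary of a chain of at most three tetrahedra glued along triangles.

In a chain, each tetrahedron contains a facet of the polyhedron. By Lemma \ref{lem:isom}(i), its four vertices move by a family of isometries, which we start at the identity. Consecutive tetrahedra share a cycle of three edges, whose vertices are not collinear because the polyhedron is embedded. By Lemma \ref{lem:isom}(ii) and continuity, their families of isometries agree. So there is no flex.

Now suppose an octahedron flexes. Then $s=\|N-S\|^2$ is non-constant for some pair of opposite vertices $N,S$. Coning from $N$, we write the generalized volume as $V_1+\dots+V_4$. Here $V_k$ is the signed volume of the tetrahedron spanned by $N$, $S$ and the $k$th edge $EE'$ of the equator.

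Put $u=E'-E$, $v=N-E$ and $w=S-E$. Then $-36V_k^2$ is the Gram determinant of $u,v,w$. All its entries are constant except $\ip vw$, which is a non-constant affine function of $s$. As a polynomial of degree at most two in $\ip vw$, the determinant has discriminant
$$4\left(\|u\|^2\|v\|^2-\ip uv^2\right)\left(\|u\|^2\|w\|^2-\ip uw^2\right).$$
This is non-zero, since the facets $NEE'$ and $SEE'$ are non-degenerate. So $V_k^2$ is a polynomial in $s$ with a simple complex root, and it is not a square in $\R(s)$.

Inside the field of meromorphic functions of time, form the finite extension $\R(s,V_1,\dots,V_4)$ of $\R(s)$. Each $V_k$ has trace zero in this extension. The sum of the $V_k$ is a constant, by Theorem \ref{thm:bellows}, and a constant of trace zero is zero. So the octahedron is not embedded.
\end{proof}

\subsection{Facets of a single causal type}

Example \ref{ex:seven} has both spacelike and timelike facets. With one more vertex we can make all facets alike. We use Nelson's gluing of two line-symmetric Bricard octahedra \cite{nelson}, with a tent, which is the combinatorial pattern of \cite{GGLS}. Both half-turns have horizontal axes, so they are isometries of
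$$x^2+y^2-\eta z^2$$
for every $\eta$ (compare \cite[\S6.3]{SchW}). For $\eta>0$ this form gives a copy of $\M^3$. We write out the resulting flex directly.

\begin{theorem}[One causal type]\label{thm:eight}
$\M^3$ contains an embedded flexible polyhedron with eight vertices whose facets are all spacelike, and one whose facets are all timelike.
\end{theorem}

\begin{proof}
Take the bipyramid with poles $N=(0,0,1)$ and $S=(0,0,-1)$ over the pentagon
\begin{gather*}
p_1=(-7,-1,5),\qquad p_2=(5,0,-5),\qquad p_3=(5,5,-5),\\
p_4=(0,5,-5),\qquad p_5=(1,-7,5).
\end{gather*}
Let $D$ be the bipyramid without the facet $F=Np_1p_2$, and close it by a tent with apex $c=(6,-27,19)$. Write $p_i=(e_i,z_i)$ with $e_i\in\R^2$.

\emph{The disc $D$ is embedded.} The pentagon consists of the paths $\Gamma=p_1p_2p_3p_4$ and $\Gamma'=p_1p_5p_4$. Both turn counterclockwise about the $z$-axis, through the same angle, which is less than $2\pi$. The directions occur in the order $e_1,e_5,e_2,e_3,e_4$, and
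$$e_5=7e_1+10e_2,\qquad e_2=5e_5+7e_4,\qquad e_3=5e_5+8e_4.$$
The bipyramid meets the axis only in $N$ and $S$.

For a vector $u$ in this range of directions, $\Gamma$ meets the half-plane $\{(ru,z):r>0\}$ in one point. At that point put $U(u)=(1-z)/r$ and $V(u)=(1+z)/r$. The facets over $\Gamma$ meet the half-plane in an upper segment on $z=1-Ur$ and a lower segment on $z=-1+Vr$. Both segments lie in the region $-1+Vr\leq z\leq1-Ur$. Define $U'$ and $V'$ from $\Gamma'$ in the same way. These functions are linear in $u$ on the sector under each edge, with the following values:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$u$&$e_1$&$e_5$&$e_2$&$e_3$&$e_4$\\
\hline\hline
$(U,V)$&$(-4,6)$&$(32,2)$&$(6,-4)$&$(6,-4)$&$(6,-4)$\\
\hline
$(U',V')$&$(-4,6)$&$(-4,6)$&$(22,2)$&$(28,-2)$&$(6,-4)$\\
\hline
\end{tabular}
\end{center}
In the directions $e_1$ and $e_4$ the two paths share a vertex, and there is only one pair of segments. Strictly between them $V'>V$, so the closed lower segment of $\Gamma$ misses both segments of $\Gamma'$. From $e_2$ onwards we also have $U'>U$, so the upper segment of $\Gamma$ misses them as well. What remains of the upper segments of $\Gamma$ is the relative interior of $F$. Hence $D$ is embedded.

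\emph{The tent.} The function $f=6x-22y+5z-5$ vanishes on $F$. It is positive at $p_5$ and negative at $S$, $p_3$ and $p_4$. The affine dependences
$$p_5+18S=7p_1+10p_2+2N,\qquad7p_5+9p_4=4p_1+7p_2+5N$$
show that the edges $p_5S$ and $p_5p_4$ cross $F$. Since $p_5$ is the centroid of $N,p_1,p_2,c$, Lemma \ref{lem:tent} shows that the polyhedron is embedded.

\emph{The causal types.} Neither $F$ nor any facet is vertical or horizontal. A plane of slope $\lambda$ is spacelike if $\eta\lambda^2<1$ and timelike if $\eta\lambda^2>1$. So all these planes are spacelike for small $\eta>0$, and all are timelike for large $\eta$.

\emph{The flex.} Identify $\R^2$ with $\mathbb C$. For $h$ near $1$, put the poles at $(0,0,\pm h)$. Put $p_1,p_5$ at height $a=5/h$, and $p_2,p_3,p_4$ at height $-a$. Define $r$, $R$, $\varphi$ and $\psi\in(0,\pi)$ by
\begin{gather*}
r=\sqrt{25+\eta(h^2+a^2-26)},\qquad R\,\mathrm e^{\mathrm i\varphi}=r+5\mathrm i,\\
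R^2+r^2-2Rr\cos\psi-4\eta a^2=145-100\eta.
\end{gather*}
At $h=1$ we have $\cos\psi=-7/(5\sqrt2)\in(-1,1)$, so all four are analytic in $h$. Take
$$e_1=R\,\mathrm e^{-\mathrm i\varphi},\quad e_2=r\,\mathrm e^{\mathrm i(\psi-\varphi)},\quad e_3=R\,\mathrm e^{\mathrm i\psi},\quad e_4=r\,\mathrm e^{\mathrm i(\psi+\varphi)},\quad e_5=R\,\mathrm e^{\mathrm i\varphi}.$$
At $h=1$ this is the given bipyramid, up to a rotation about the $z$-axis.

The edges at the poles have constant length, because $ha$, $r^2-\eta(h^2+a^2)$ and $R^2-r^2$ are constant. The horizontal edges $p_1p_5$, $p_2p_3$, $p_3p_4$ have lengths $10$, $5$, $5$. The edges $p_1p_2$ and $p_4p_5$ have squared length $145-100\eta$. By Lemma \ref{lem:isom}(i), the triangle $F$ moves by isometries, and we let them carry $c$. Since $\|N-S\|^2=-4\eta h^2$ varies, this is a flex.
\end{proof}

\section{Further discussion}

\subsection{Where the signature enters}

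The construction of \S\ref{sec:cross} needs $\|n_i\|^2$ and $\|e\|^2$ to have opposite signs. In the definite metrics, a cross-polytope of the simplest type passes through two flat positions \cite{gaifullin2}. In ours the heights $\rho_i\csc\chi_i$ never vanish, and the flat positions have moved to imaginary infinity. Theorem \ref{thm:main} therefore says nothing about $\E^d$. For $d=3$ its Euclidean analog is false, since eight vertices are needed there \cite{maksimov,GGLS}.

The last example behaves differently. For $\eta=-1$, the proof of Theorem \ref{thm:eight} gives an embedded flexible polyhedron in $\E^3$ with eight vertices and integer coordinates. This confirms by hand the existence result of \cite{GGLS}.

\subsection{Numbers of vertices}

We have proved that $2d+1$ is the minimum only for $\M^3$, and we do not know whether it is the minimum for $d\geq4$. We also do not know whether seven vertices can suffice in $\M^3$ when all facets are required to be spacelike.

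\end{document}
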